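\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\smallbreak\noindent{\em #1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of the convergence of Ising interfaces]
{A short proof of the convergence of Ising~interfaces to SLE curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof that the interfaces in the critical planar spin and FK Ising
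models converge, as curves, to $\SLE(3)$ and $\SLE(16/3)$. No precompactness theorem
for random curves is used. The passage from driving terms to curves rests on the
continuity of SLE and on one bound for returns to a boundary half-disc.
\end{abstract}

\maketitle

\section{Introduction and main results}

The Schramm--Loewner evolutions were defined in \cite{Sch00} as candidates for the
scaling limits of interfaces in critical planar models. For the Ising model, the link
with SLE is provided by the fermionic observables of Smirnov \cite{Smi06,Smi10} and of
Chelkak and Smirnov \cite{CS12}, which determine the limit of the Loewner driving term.
This is far from controlling the curve, because an excursion into a narrow fjord hardly
affects the Loewner chain. That the curves themselves converge is a theorem of Chelkak,
Duminil-Copin, Hongler, Kemppainen and Smirnov \cite{CDHKS}.

Their proof first shows that the interfaces are precompact and that all their limits
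are Loewner curves. This step combines the theory of Kemppainen and Smirnov \cite{KS17},
built on that of Aizenman and Burchard \cite{AB99}, with crossing estimates from
\cite{CS12,CDCH16}. In rough domains one must also know that limits commute with
conformal maps, which was proved by Karrila \cite{Kar18}. In smooth domains there is
another route, due to Sheffield and Sun \cite{SS12}. It requires convergence of driving
terms in both directions and, for $\kappa>4$, towards a dense set of interior points.

The proof below bypasses both routes. Since the SLE trace $\eta$ is known to be
continuous, it suffices to show that during a short time interval $[s+h,s+2h]$ the
interface stays close to the \emph{set} $\eta[s,s+2h]$. We map out the past at the
deterministic time $s$. In the new coordinates the interface stays close to the range of
SLE (Lemma~\ref{range}), and it avoids the places where the inverse map oscillates
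(Lemma~\ref{boxes}). Mapping back gives the claim. Only finitely many times $s$ are
involved, so we need no bounds on multiple crossings, on tortuosity, or on the behaviour
of the Loewner maps at the tip. Both lemmas follow from a single estimate,
Proposition~\ref{return}.

Apart from textbook material, we use three published results, stated below: basic
properties of SLE (Theorem~\ref{sle}), the RSW bound in rectangles (Theorem~\ref{rsw})
and, as in \cite{CDHKS}, the convergence of the observables (Theorem~\ref{obs}).

\head{The two models.}
The spin model gives $\sigma\in\{\pm1\}^V$ the weight
$\exp(\beta\sum_{x\sim y}\sigma_x\sigma_y)$, where $\beta=\frac12\log(1+\sqrt2)$. The FK
model gives a set $\omega$ of open edges the weight $2^{|\omega|/2}\,2^{k(\omega)}$, where
$k(\omega)$ is the number of clusters. We view both as black and white colourings of the
tiling by regular octagons and squares, and call the tiles that carry the variables of the
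model \emph{sites}.

In the FK model the octagons are the vertices (black) and the dual vertices (white) of
$\delta\ZZ^2$. The sites are the squares, one for each edge, and open edges are black. In
the spin model the sites are the octagons, one for each vertex of $\delta\ZZ^2$, and $+1$
is black. The squares then serve only to resolve ambiguous turns of the interface. Giving
them all one colour yields the leftmost or the rightmost interface. More generally, each
square may be coloured when the interface first reaches it, by any rule depending on the
past of the curve and on independent coins.

\head{Dobrushin domains and their interfaces.}
A \emph{Dobrushin domain} $(D;a,b)$ is a bounded simply connected domain made of tiles
(slits are allowed), with two marked boundary vertices. The tiles touching the open
counterclockwise arc $(ab)$ are prescribed to be white, and those touching $(ba)$ to be
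black. The remaining sites are random. These are the $-1/+1$ boundary conditions for spins
and the free/wired ones for the FK model. (To accommodate other conventions one may let
$\partial D$ pass through the centres of prescribed tiles; the proof is unchanged.)

The \emph{interface} $\gamma$ is the simple path from $a$ to $b$, along sides of tiles,
that has black on its left and white on its right. It has the domain Markov property: given
$\gamma[0,\tau]$ for a stopping time $\tau$, the sites are distributed as in the model in
$D_\tau=D\setminus\gamma[0,\tau]$, the two sides of the slit being added to the two arcs.
If $\gamma(\tau)$ is a vertex of the tiling we call $\tau$ a \emph{vertex time}, and
$(D_\tau;\gamma(\tau),b)$ is again a Dobrushin domain.

\head{The theorems.}
Let $\Omega$ be a bounded simply connected domain with distinct prime ends $a,b$. Dobrushin
domains $(\Omega^\delta;a^\delta,b^\delta)$ of mesh $\delta\to0$, contained in a fixed disc,
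\emph{converge} to $(\Omega;a,b)$ if they do so in the sense of Carath\'eodory. That is,
there are conformal maps
\[
f^\delta:(\HH;0,\infty)\to(\Omega^\delta;a^\delta,b^\delta),\qquad
f:(\HH;0,\infty)\to(\Omega;a,b)
\]
with $f^\delta\to f$ locally uniformly. They \emph{approximate} $(\Omega;a,b)$ if moreover
the marked points do not sit in deep fjords:
\begin{itemize}
\item[(A)] for each $\eps>0$ there is a point of $\Omega$ which, for all small $\delta$, is
joined to $a^\delta$ by a path in $\Omega^\delta$ of diameter less than $\eps$; likewise
for $b^\delta$.
\end{itemize}
Condition (A) is necessary for the conclusions below, as one sees by looking at the first
and last pieces of the interface. The distance between two curves is the infimum of their
uniform distance over increasing reparameterizations.

\begin{theorem}[Spin interfaces]\label{spin}
Let $(\Omega^\delta;a^\delta,b^\delta)$ approximate $(\Omega;a,b)$, where the prime ends
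$a,b$ are degenerate. Then the critical spin Ising interfaces $\gamma^\delta$ converge in
law, as curves, to chordal $\SLE(3)$ in $(\Omega;a,b)$.
\end{theorem}

\begin{theorem}[FK interfaces]\label{fk}
Under the same assumptions, the critical FK Ising interfaces $\gamma^\delta$ converge in
law, as curves, to chordal $\SLE(16/3)$ in $(\Omega;a,b)$.
\end{theorem}

\head{Loewner chains.}
See \cite{Law05,Pom92} for the standard facts in this paragraph. Given a conformal map
$f:(\HH;0,\infty)\to(D;a,b)$, we write $\xi=f^{-1}(\gamma)$, parameterized so that
$\xi[0,t]$ has half-plane capacity $2t$. Let $W_t$ be its driving term, $g_t$ the solution of
$\partial_tg_t=2/(g_t-W_t)$ with $g_0(w)=w$, and $Z_t=g_t-W_t$. With
$R_t=\max_{s\le t}|\xi(s)|$,
\begin{equation}\label{size}
\im\xi(t)\le2\sqrt t,\qquad
\max\{\sqrt t,\tfrac14|W_t|\}\le R_t\le4\max\{\sqrt t,\max_{s\le t}|W_s|\}.
\end{equation}
If driving terms converge locally uniformly, then so do the maps
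$(t,w)\mapsto Z_t^{-1}(w)$. Moreover, a compact subset of $\HH$ that misses the limiting hull
at time $t$ eventually misses the approximating hulls, and the maps $Z_s$ converge on it
uniformly in $s\le t$.

By Beurling's estimate, every connected set $E\subset D$ satisfies
\begin{equation}\label{beurling}
\diam\Psi(f^{-1}(E))\le C\Bigl(\frac{\diam E}{\dist(f(i),\partial D)}\Bigr)^{1/2},
\qquad\text{where }\Psi(w)=\frac{w-i}{w+i}.
\end{equation}
For converging domains, the maps $f^\delta\circ(Z_t^\delta)^{-1}$ form a precompact family of
conformal maps as long as $R_t^\delta$ is bounded. Applying \eqref{beurling} to them, we see
that during this time one lattice step has diameter $o(1)$ in the coordinate $Z_t^\delta$, and
so changes $t$ and $W^\delta_t$ by $o(1)$, uniformly as $\delta\to0$.

\begin{theorem}[\cite{RS05,Sch01}]\label{sle}
Let $0<\kappa<8$ and $W=\sqrt\kappa B$, where $B$ is a standard Brownian motion. Almost
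surely the Loewner chain is generated by a continuous curve $\eta$ tending to $\infty$. In
particular, each $Z_t^{-1}$ extends continuously to $\overline\HH\cup\{\infty\}$. For fixed
$w\in\HH$, as $t$ increases to the (possibly infinite) swallowing time of $w$, the angle
$\arg Z_t(w)$ a.s.\ tends to $0$ or to $\pi$. The limit is $\pi$ with probability
$S_\kappa(\arg w)$, where
\[
S_\kappa(\theta)=c_\kappa\int_0^\theta(\sin u)^{8/\kappa-2}\,du,\qquad S_\kappa(\pi)=1.
\]
\end{theorem}

$\SLE(\kappa)$ in $(\Omega;a,b)$ is the curve $f(\eta)$, with $f$ extended to the boundary by
nontangential limits. Its continuity was proved in \cite{GRS12} and will also follow from our
argument.

\section{A crossing bound and tightness of the driving terms}

All the constants in the next statement are absolute.

\begin{proposition}\label{return}
There are $C,\alpha>0$ such that, for both models, every Dobrushin domain, every $x\in\RR$ and
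all $0<r<R$,
\[
\PP[\,\xi\text{ visits }B(x,r)\text{ after it has met }\partial B(x,R)\,]\le C(r/R)^\alpha .
\]
\end{proposition}

We use it with $R=|x|/2$, and with $x=0$, $R=\sqrt t$. By \eqref{size}, these two cases give
\begin{align}
\PP[\,\xi\text{ meets }B(x,r)\,]&\le C(r/|x|)^\alpha,\label{hit}\\
\PP[\,\xi[t,\infty)\text{ meets }B(0,r)\,]&\le C(r/\sqrt t)^\alpha.\label{back}
\end{align}
By the Markov property, both bounds hold for the curve $Z_\tau(\xi(\tau+\cdot))$,
conditionally on the past, at every vertex time $\tau$.

The proof combines monotonicity in boundary conditions with the length--area method, ideas
that are used for the same purpose in \cite[Sections~2 and~4]{KS17}. Its only input is the
following.

\begin{theorem}[\cite{DCHN11}]\label{rsw}
For the critical FK Ising model in a lattice rectangle of bounded aspect ratio, the
probability of an open crossing is bounded away from $0$ and $1$, uniformly in the size of the
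rectangle and in the boundary conditions.
\end{theorem}

Write $A(z_0,\rho)=\{\rho<|z-z_0|<30\rho\}$.

\begin{lemma}\label{barrier}
There are $c,K>0$ with the following property. Condition on $\gamma[0,\tau]$ for a stopping time
$\tau$. Let $A=A(z_0,\rho)$ with $\rho\ge K\delta$, and let $V$ be a union of components of
$A\cap D_\tau$ that touches at most one of the two arcs of $D_\tau$. Then there is an event,
determined by the sites in $V$, on which $\gamma$ does not cross $A$ inside $V$, and whose
conditional probability given all other sites is at least $c$.
\end{lemma}

\begin{proof}
By spin flip or duality, assume that $V$ does not touch the black arc. Let $A'$ consist of the
tiles with centres in $\{2\rho\le\|z-z_0\|_\infty\le16\rho\}$. For large $K$ these tiles and
their neighbours lie in $A$. A \emph{white circuit} means a dual-open circuit (FK model) or a
nearest-neighbour circuit of $-1$ spins (spin model) going around $A'$.

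The model in $A'$ with black boundary conditions has a white circuit with probability at least
some $c>0$. For the FK model this is Theorem~\ref{rsw} and the FKG inequality. For the spin model
we use the Edwards--Sokal coupling, as in \cite{CDCH16}. Cut $A'$ into three annuli of ratio $2$.
With probability bounded below they contain a dual-open, an open and a dual-open circuit, in this
order. The open circuit then receives the spin $-1$ with probability $\frac12$.

Let $X$ be the set of random sites of $A'$ that lie in $V$. Define a configuration $\omega'$ on
$A'$ to be the true one on $X$ and white at all other sites. All prescribed sites in $V$ are
white, so within $A'$ the set $X$ has white boundary conditions. Whatever the sites outside $X$
are, $\omega'$ is therefore stochastically whiter than the model in $A'$ with black boundary
conditions, conditioned to be white off $X$. By FKG, $\omega'$ has a white circuit with
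conditional probability at least $c$.

A crossing of $A$ by $\gamma$ inside $V$ would have to pass between two consecutive tiles of such
a circuit. These tiles would lie in $V$, where $\omega'$ is the true configuration. This is
impossible, since $\gamma$ has black on its left.
\end{proof}

Next we find a round annulus inside each long conformal one. If $S$ is a half-annulus
$\{w\in\HH:s<|w-x|<Ms\}$, a \emph{crossing} of $f(S)$ is a path in $f(S)$ joining the images of
the two semicircles that bound $S$.

\begin{lemma}\label{annulus}
For each $\eps\in(0,1)$ the following holds if $M\ge M(\eps)$. For every such $S$ there are an
annulus $A=A(z_0,\rho)$, a union $V\subset f(S)$ of components of $A\cap D$, and a cross-cut
$\Gamma\subset f(S)$ of $D$ with $\diam\Gamma\le\eps\rho$, such that every crossing of $f(S)$
meets $\Gamma$ and crosses $A$ inside $V$.
\end{lemma}

\begin{proof}
Let $d>0$ be the infimum of the diameters of crossings, and put $\rho=d/200$. Fix a crossing of
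diameter at most $2d$, and a disc $U$ of radius $3d$ centred on it. This crossing meets all the
cross-cuts $\Gamma_u=f(\{|w-x|=u\})$, $s<u<Ms$. If they all had diameter larger than $\eps\rho$,
each would have length at least $\eps\rho/2$ inside $U$, and Cauchy--Schwarz would give
\[
(\eps\rho/2)^2\le\pi u\int_{|w-x|=u}|f'(w)|^2\,\mathbf 1_{f(w)\in U}\,|dw|.
\]
Integrating against $du/u$ yields $(\eps\rho/2)^2\log M\le9\pi^2d^2$, which is false for large
$M$. So some $\Gamma=\Gamma_u$ has diameter at most $\eps\rho$. Take $z_0\in\Gamma$.

The cross-cut $\Gamma$ divides $f(S)$ into two parts. In one of them, say $Q$, all crossings have
diameter at least $d/3>60\rho$. Otherwise two short crossings and a piece of $\Gamma$ would form
a crossing of $f(S)$ of diameter less than $d$. Let $V$ be the set of points of $A\cap Q$ that
can be reached from $\Gamma$ inside $Q\cap B(z_0,30\rho)$. A path in $A\cap D$ that starts in $V$
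cannot leave $Q$: it avoids $\Gamma$, and reaching the opposite side of $Q$ would produce a
crossing of diameter at most $60\rho$. Hence $V$ is a union of components of $A\cap D$. Finally,
a crossing of $f(S)$ contains a crossing of $Q$. Followed from $\Gamma$ until it first leaves
$B(z_0,30\rho)$, the latter crosses $A$ inside $V$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{return}]
We first deal with the two ends of $\gamma$. At distance less than a small multiple of $\delta$
from $a$, the domain is a sector and $\gamma$ is a ray at a definite angle from both its sides.
Open the sector by a power map, extend $f^{-1}$ by reflection, and apply Koebe's distortion
theorem. Do the same with $-1/f^{-1}$ near $b$. We obtain an initial and a final piece of
$\gamma$, of length comparable to $\delta$, such that $|w|+|w'|\le C\im w'$ whenever $w$ precedes
$w'$ on the corresponding piece of $\xi$. For such points,
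\begin{equation}\label{ends}
|w-x|\le|w-w'|+|w'-x|\le C_1|w'-x|.
\end{equation}
The rest of $\gamma$ stays at distance at least $c_0\delta$ from $\partial D$.

Take $\eps<\min\{1,c_0/K\}$ and $M>\max\{M(\eps),C_1\}$. Let $m$ be the largest integer with
$RM^{-m-2}\ge r$; we may assume $m\ge1$. Lemma~\ref{annulus} provides $A_j,\rho_j,V_j,\Gamma_j$
for the disjoint half-annuli
\[
S_j=\{w\in\HH:RM^{-j-1}<|w-x|<RM^{-j}\},\qquad 1\le j\le m.
\]
Let $\tau$ be the first time $\xi$ meets $\partial B(x,R)$, and condition on $\xi[0,\tau]$. The
set $(B(x,R)\cap\HH)\setminus\xi[0,\tau]$ is either the whole half-disc or, if $|x|<R$, its two
parts to the left and to the right of the curve. In either case, for each component $P$, the set
$f(P)$ touches only one arc of $D_\tau$.

If $\xi$ visits $B(x,r)$ after $\tau$, then it runs from $\partial B(x,R)$ to $B(x,r)$ inside one
component $P$. By \eqref{ends}, the end pieces do not meet any $S_j$ during this run. So $\gamma$
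meets each $\Gamma_j$ at distance at least $c_0\delta$ from $\partial D$. This is impossible
unless $\diam\Gamma_j\ge c_0\delta$, so we may assume that $\rho_j\ge K\delta$ for all $j$.
Moreover, $\gamma$ crosses each $A_j$ inside $V_j\cap f(P)$. These $m$ sets are disjoint, and each
satisfies the hypothesis of Lemma~\ref{barrier}. The probability in question is thus at most
$2(1-c)^m$.
\end{proof}

\begin{corollary}\label{tight}
For converging domains, the driving terms $W^\delta$ are tight for locally uniform convergence.
\end{corollary}

\begin{proof}
Fix $\eps,T>0$. Let $\tau_0=0$, and let $\tau_{k+1}$ be the first vertex time by which the curve
$Z^\delta_{\tau_k}(\xi^\delta(\tau_k+\cdot))$ has left $B(0,\eps)$. For fixed $k$ and small
$\delta$ it is then still in $B(0,2\eps)$, so $|W^\delta_t-W^\delta_{\tau_k}|\le8\eps$ on
$[\tau_k,\tau_{k+1}]$. If $\tau_{k+1}-\tau_k\le\theta$, then by \eqref{size} the exit point lies
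within $4\sqrt\theta$ of $\pm\eps$. Hence \eqref{hit} gives
\[
\PP\bigl[\,\tau_{k+1}-\tau_k\le\theta\bigm|\xi^\delta[0,\tau_k]\,\bigr]\le C(\sqrt\theta/\eps)^\alpha .
\]
Using this with one value of $\theta$ for which the right side is at most $\frac12$, choose $N$ so
that $\tau_N>T$ with probability close to $1$. Then choose $\theta$ so small that, with probability
close to $1$, the first $N$ gaps all exceed $\theta$. On these two events,
$|W^\delta_t-W^\delta_s|\le24\eps$ whenever $s,t\le T$ and $|t-s|\le\theta$.
\end{proof}

\section{Identification of the driving term via martingale observables}

From now on $\kappa=3$ for the spin model and $\kappa=16/3$ for the FK model.

\begin{proposition}\label{driving}
For converging domains, $W^\delta$ converges in law to $\sqrt\kappa B$.
\end{proposition}

Call the domains \emph{flat at $b$} if, in a neighbourhood of $b^\delta$ of fixed size, they
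coincide with a horizontal or vertical lattice half-plane.

\begin{theorem}[{\cite[Theorem~2.2]{Smi10}, \cite[Section~2 and Theorem~5.6]{CS12}}]\label{obs}
In both models, each Dobrushin domain carries a function $F$, the fermionic observable, with the
following properties.
\begin{enumerate}
\item The value $F(z)$, recomputed in the slit domain after each step of the interface, is a
martingale until the interface reaches $z$ or cuts it off from $b$.
\item Let the domains converge to $(\Omega;a,b)$ and, for the spin model, let them be flat at $b$.
Then $F$, normalized by a factor that depends only on $\delta$ and on the direction of the boundary
at $b^\delta$, converges locally uniformly to $(\varphi')^{1/2}\varphi^{-\nu}$. Here
$\varphi:(\Omega;a,b)\to(\HH;0,\infty)$ is conformal. For the FK model, $\nu=\frac12$ and the
convergence is up to sign. For the spin model, $\nu=1$, $|(1/\varphi)'(b)|=1$, and the sign is fixed
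at $b$.
\end{enumerate}
\end{theorem}

\head{Proof of Proposition~\ref{driving} for the FK model, and for the spin model in flat domains.}
This is the argument of \cite{Smi06,CDHKS}, which goes back to \cite{LSW04}. Let $W$ be a
subsequential limit of $W^\delta$. For $w\in\HH$ and $t\le\frac19(\im w)^2$, the Loewner equation
gives $\im Z_t(w)\ge\frac12\im w$, and
\[
M_t(w)=Z_t'(w)^{1/2}Z_t(w)^{-\nu}
\]
is a bounded continuous function of the driving term.

Stop the interface when $|W^\delta|$ reaches $L$. Until then the slit domains form a precompact
family, and they coincide with $\Omega^\delta$ near $b^\delta$. So Theorem~\ref{obs} applies to them
uniformly: $M^\delta_t(w)$ differs by $o(1)$ from a constant multiple of the martingale $F(z)$, where
$z$ is the lattice point closest to $f^\delta(w)$. (The normalization at $b$ is preserved because
$Z_t(w)\sim w$ at infinity. In the FK case the sign cannot flip in one step, because $F(z)$ is a
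martingale and the nonzero transition probabilities are bounded below.) By
Corollary~\ref{tight}, the stopping is unlikely to occur if $L$ is large. Letting $\delta\to0$ and
then $L\to\infty$, we see that $M_t(w)$, $t\le\frac19(\im w)^2$, is a martingale for the limit $W$.

Now stop $W$ when $t+|W_t|$ reaches $L$. As $w\to\infty$ along the imaginary axis, we have
$Z_t(w)=w-W_t+2t/w+O(w^{-2})$ and
\begin{equation}\label{expansion}
w^\nu M_t(w)=1+\frac{\nu W_t}{w}+\frac{\nu(\nu+1)}{2}\cdot\frac{W_t^2-\kappa t}{w^2}+O(w^{-3}),
\end{equation}
with deterministic error bounds, since $\kappa=(4\nu+2)/(\nu(\nu+1))$ in both models. Thus $W_t$ and
$W_t^2-\kappa t$ are continuous local martingales, and $W=\sqrt\kappa B$ by L\'evy's
characterization.\qed

\head{Proof of Proposition~\ref{driving} for the spin model in general domains.}
We switch to an observable that is monotone in the boundary conditions. For the centre $z$ of a
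site, let $p(D;a,b;z)$ be the probability that $z$ lies to the left of $\gamma$. We claim that, for
all converging domains and $z^\delta\to f(w)$,
\begin{equation}\label{left}
p(\Omega^\delta;a^\delta,b^\delta;z^\delta)\to S_3(\arg w).
\end{equation}
This suffices. Indeed, $p$ computed in the slit domains is a martingale, so the previous argument
applies to $M_t(w)=S_3(\arg Z_t(w))$. For $w=\rho e^{i\pi/4}$ and $\rho\to\infty$, the expansion
\eqref{expansion} is replaced by
\[
M_t(w)=S_3(\tfrac\pi4)+S_3'(\tfrac\pi4)
\Bigl[\frac{W_t}{\sqrt2\,\rho}+\frac{2(W_t^2-3t)}{3\rho^2}\Bigr]+O(\rho^{-3}),
\]
and we conclude in the same way.

Suppose first that the domains are flat at $b$, so that $W^\delta\to\sqrt3B$. Let
$w^\delta=(f^\delta)^{-1}(z^\delta)$, and let $\sigma$ be the first vertex time at which
$\arg Z_t^\delta(w^\delta)>\pi-\eps$. By Theorem~\ref{sle},
$\liminf\PP[\sigma<\infty]\ge S_3(\arg w)$. By \eqref{hit} at time $\sigma$, with conditional
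probability at least $1-C\eps^\alpha$ the rest of the curve avoids a half-disc that is centred on
$\RR_-$ and contains $Z^\delta_\sigma(w^\delta)$. Then $z^\delta$ lies to its left. Hence
$\liminf p\ge S_3(\arg w)$, and the same bound for the right side gives \eqref{left}.

In general, by the symmetry between the colours, it is enough to prove that
$\limsup p\le S_3(\arg w)$. We may take all non-prescribed squares to be black, as this only
increases $p$. The event that $z^\delta$ lies to the left of $\gamma^\delta$ is then increasing in the
spins. We create a flat piece of boundary and move $b^\delta$ there.

Fix a large $x>0$ and a small $y>0$. Grow a square block $\Sigma$ around $f(x+iy)$, tile by tile,
until it touches $\partial\Omega^\delta$. Let $X$ be the set of sites in or next to $\Sigma$. By
\eqref{beurling}, $X\subset f^\delta(B(x,1)\cap\HH)$ if $y$ and then $\delta$ are small enough. Let
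$\Omega_1^\delta$ be the component of $\Omega^\delta\setminus\Sigma$ containing $z^\delta$. The model in
$(\Omega_1^\delta;a^\delta,b^\delta)$ is the original one conditioned on $X$ being white.

By \eqref{hit}, with probability at least $1-Cx^{-\alpha}$ the set $X$ lies to the right of
$\gamma^\delta$, and so no black cluster joins it to the black arc. Reveal $X$, the black clusters
meeting it, and their neighbours. If these clusters do not reach the black arc, painting their sites
white does not change $\gamma^\delta$. Given the set $Y\supset X$ of revealed sites, the result is
distributed as the model conditioned on $Y$ being white. By monotonicity, used twice,
\[
p(\Omega^\delta;a^\delta,b^\delta;z^\delta)-Cx^{-\alpha}
\le p(\Omega_1^\delta;a^\delta,b^\delta;z^\delta)
\le p(\Omega_1^\delta;a^\delta,b_1^\delta;z^\delta)
\]
for $b_1^\delta\in\partial\Sigma\cap\partial\Omega_1^\delta$, since moving $b^\delta$ to $b_1^\delta$
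enlarges the black arc.

Along a subsequence, $\Sigma$ tends to a square inscribed in $\Omega$. Choose $b_1^\delta$ where a fixed
generic path in $\Omega$ from $f(w)$ to $f(x+iy)$ first meets $\Sigma$. The domains
$(\Omega_1^\delta;a^\delta,b_1^\delta)$ are flat at this point and converge along a further subsequence.
Seen from $z^\delta$, their black arc has harmonic measure at most $\frac1\pi\arg w+O(1/x)$, because
only the image of $B(x,1)\cup[x,\infty)$ was altered. By the flat case,
$\limsup p\le S_3(\arg w+O(1/x))+Cx^{-\alpha}$. Now let $x\to\infty$.\qed

\section{Convergence of the curves}\label{curves}

The rest of the proof uses only Proposition~\ref{driving}, the Markov property and the bounds
\eqref{hit} and \eqref{back}. Fix a sequence $\delta\to0$. By Skorokhod's theorem, we may couple the
interfaces so that $W^\delta\to W=\sqrt\kappa B$ almost surely. Let $\eta$ be the trace of $W$.

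\begin{lemma}\label{range}
For each $u>0$, $\ \sup_{t\le u}\dist(\xi^\delta(t),\eta[0,u])\to0$ in probability.
\end{lemma}

\begin{proof}
Let $U=B(w,\rho)$ be a disc such that $2U=\overline{B(w,2\rho)}$ lies in $\HH$. We first show that
\begin{equation}\label{disc}
\PP[\,\xi^\delta[0,u]\text{ meets }U,\ \eta[0,u]\text{ misses }2U\,]\to0.
\end{equation}
Let $\sigma$ be the first vertex time at which $\xi^\delta$ has not yet met $2U$ and
$\sin\arg Z_t^\delta(w)<\eps$. If $Z^\delta_\sigma(w)=x+iy$, the Schwarz lemma gives
$Z^\delta_\sigma(U)\subset B(x,3y)$. So by \eqref{hit},
\[
\PP[\,\sigma<\infty,\ \xi^\delta\text{ meets }U\,]\le C\eps^\alpha .
\]
Suppose that $\eta[0,u]$ misses $2U$. If $2U$ is disjoint from the hull of $\eta[0,u]$, then
$\xi^\delta[0,u]$ misses $2U$ for small $\delta$. Otherwise $\eta$ swallows all of $2U$ at one instant.
Shortly before that, $\sin\arg Z_t(w)<\eps$ by Theorem~\ref{sle}, and so $\sigma<\infty$ for small
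$\delta$. As $\eps$ is arbitrary, \eqref{disc} follows.

Now let $0<r<\eps$. By \eqref{size}, $\xi^\delta[0,u]\subset B(0,R)$ with probability close to $1$ if $R$
is large. Suppose that this holds and that $\xi^\delta[0,u]$ gets to distance $5\eps$ from $\eta[0,u]$.
Then it has a subarc of diameter at least $4\eps$ that stays at distance at least $\eps$ from
$\eta[0,u]$, and in particular from $0$.

If this subarc lies in $\{\im w<r\}$, it meets a disc $B(k\eps,r)$ with $k\in\ZZ$ and $0<|k|\le R/\eps$.
By \eqref{hit}, this has probability at most $C(R/\eps)(r/\eps)^\alpha$. Otherwise the subarc meets the
compact set $\{|w|\le R,\ \im w\ge r\}$. Cover this set by finitely many discs $U$ of radius $r/4$ centred
in it. For one of them the event in \eqref{disc} occurs. It remains to let $\delta\to0$, then $r\to0$,
and then $R\to\infty$.
\end{proof}

Let $\pi_N$ be the projection of $\overline\HH\cup\{\infty\}$ onto the cone
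\[
\Lambda_N=\{2^{-N}\le\arg w\le\pi-2^{-N}\}\cup\{0,\infty\}
\]
along circles centred at $0$. It moves points by $O(2^{-N})$ in the spherical metric. The next lemma
adapts to discrete curves the argument by which Garban, Rohde and Schramm \cite{GRS12}, following
Koskela and Rohde, proved the continuity of SLE in rough domains.

\begin{lemma}\label{boxes}
Let $\xi$ come from any Dobrushin domain, and let $\psi$ be any conformal map defined on $\HH$. Then
\[
\PP\Bigl[\,\sup_t|\psi(\xi(t))-\psi(\pi_N\xi(t))|>\frac1N\,\Bigr]\le\eps_N\area\psi(\HH),
\]
where the $\eps_N$ are absolute constants tending to $0$.
\end{lemma}

\begin{proof}
The \emph{boxes} of generation $n\ge1$ are the sets
\[
\{\,k2^{-n}\le\log|w|\le(k+1)2^{-n},\quad2^{-n}\le\arg w\le2^{1-n}\,\},\qquad k\in\ZZ,
\]
and their mirror images in the imaginary axis. The \emph{shadow} of a box is obtained by extending it
along circles down to the nearer half of $\RR$. Call a box $Q$ \emph{bad} if $\diam\psi(Q)>n^{-2}$. By
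Koebe's theorem, $(\diam\psi(Q))^2\le C\area\psi(Q)$, so at most $Cn^4\area\psi(\HH)$ boxes of generation
$n$ are bad. The shadow of each lies in a disc $B(x,C2^{-n}|x|)$ with $x\in\RR$. By \eqref{hit}, the
probability that $\xi$ meets the shadow of a bad box of generation $n>N$ is at most
\[
C\area\psi(\HH)\sum_{n>N}n^42^{-\alpha n}.
\]
If $w$ lies in no such shadow, then the circular arc from $w$ to $\pi_Nw$ is covered by good boxes, at most
one from each generation $n>N$. Hence $|\psi(w)-\psi(\pi_Nw)|\le\sum_{n>N}n^{-2}\le1/N$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{spin} and~\ref{fk}]
We apply Lemma~\ref{boxes} twice: first to the Loewner maps, and then to $f^\delta$.

\head{Step 1: $\Psi\circ\xi^\delta\to\Psi\circ\eta$ uniformly on $[0,\infty]$, in probability.}
Fix $h>0$ and $s\ge0$. Let $s^\delta$ be the first vertex time not less than $s$, so that $s^\delta\to s$. Put
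\[
\zeta^\delta(t)=Z^\delta_{s^\delta}(\xi^\delta(s^\delta+t)),\qquad
\psi^\delta=\Psi\circ(Z^\delta_{s^\delta})^{-1},\qquad\psi=\Psi\circ Z_s^{-1},
\]
and let $\zeta$ be the SLE trace driven by $W_{s+\cdot}-W_s$. Then
\[
\Psi(\xi^\delta(s^\delta+t))=\psi^\delta(\zeta^\delta(t)),\qquad\Psi(\eta(s+t))=\psi(\zeta(t)).
\]
For $w\in\zeta^\delta[h/2,2h]$ we write
\[
|\psi^\delta(w)-\psi(w)|\le|\psi^\delta(w)-\psi^\delta(\pi_Nw)|
+|\psi^\delta(\pi_Nw)-\psi(\pi_Nw)|+|\psi(\pi_Nw)-\psi(w)|
\]
and bound the three terms uniformly in $w$. Given the past at time $s^\delta$, the map $\psi^\delta$ is
deterministic and takes values in the unit disc. By Lemma~\ref{boxes}, the first term is at most $1/N$ outside
an event of probability $\pi\eps_N$. The third term tends to $0$ as $N\to\infty$, because $\psi$ is continuous
on $\overline\HH\cup\{\infty\}$. By \eqref{back} and \eqref{size}, with probability close to $1$ the set
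$\zeta^\delta[h/2,2h]$ lies in a fixed annulus $\{r\le|w|\le R\}$, and then $\pi_Nw$ lies in a fixed compact
subset of $\HH$. So for fixed $N$ the second term tends to $0$ in probability.

Therefore $\psi^\delta-\psi\to0$ uniformly on $\zeta^\delta[h/2,2h]$, in probability. The proof of
Lemma~\ref{range} used only \eqref{hit} and the convergence of the driving terms, so it applies to
$\zeta^\delta$ and $\zeta$ as well. Together with the continuity of $\psi$, these two facts give
\[
\sup_{t\in[s+h,\,s+2h]}\dist\bigl(\Psi(\xi^\delta(t)),\Psi(\eta[s,s+2h])\bigr)\to0
\quad\text{in probability.}
\]
Use this for the finitely many $s\in h\ZZ\cap[0,T]$, and use Lemma~\ref{range} on $[0,h]$. It follows that
\[
\sup_{t\le T}|\Psi(\xi^\delta(t))-\Psi(\eta(t))|
\le\sup_{|t-t'|\le2h}|\Psi(\eta(t))-\Psi(\eta(t'))|+o(1),
\]
where $o(1)\to0$ in probability. The supremum on the right tends to $0$ with $h$, by Theorem~\ref{sle}.
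Finally, by \eqref{back} and the transience of $\eta$, if $T$ is large then both curves stay close to
$\infty$ after time $T$, with probability close to $1$ uniformly in $\delta$.

\head{Step 2: $f^\delta\to f$ uniformly on each cone $\Lambda_N$.}
Only the equicontinuity at $0$ and $\infty$ needs proof. By (A), there is a path in $\HH$ from $0$ to a point of
modulus at least $r=r(\eps)>0$ whose image under $f^\delta$ lies in $B(a^\delta,\eps)$. Let $w\in\Lambda_N$ with
$0<|w|<r/2$. Inside the half-annulus $\{w'\in\HH:|w|/2<|w'|<2|w|\}$, this path separates $w$ from $\RR_+$ or from
$\RR_-$. So Brownian motion from $w$ hits the path before $\RR$ with probability at least $c_N>0$. By conformal
invariance and Beurling's estimate, the same probability is at most $C(\eps/|f^\delta(w)-a^\delta|)^{1/2}$.
Hence $|f^\delta(w)-a^\delta|\le C_N\eps$. The argument at $\infty$ is the same. Note that $f(0)=a$ and
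$f(\infty)=b$, since these prime ends are degenerate.

\head{Step 3: conclusion.}
By Steps 1 and 2, for each $N$ the curves $f^\delta\circ\pi_N\circ\xi^\delta$ converge uniformly, in probability,
to the continuous curve $\gamma_N=f\circ\pi_N\circ\eta$. Since $\gamma^\delta=f^\delta\circ\xi^\delta$ and the
areas of the $\Omega^\delta$ are bounded, Lemma~\ref{boxes} with $\psi=f^\delta$ gives
\[
\limsup_{\delta\to0}\PP\bigl[\,\|\gamma^\delta-\gamma_N\|_\infty>2/N\,\bigr]\le C\eps_N .
\]
Thus $(\gamma_N)$ is Cauchy in probability for the uniform norm, and $\gamma^\delta$ converges in probability to
its limit. This limit is the continuous curve $\lim_Nf(\pi_N\eta)=f(\eta)$, which is $\SLE(\kappa)$ in
$(\Omega;a,b)$.
\end{proof}

\begin{remark}
The proof gives uniform convergence in the capacity parameterization. Unlike \cite{KS17}, it takes the
continuity of SLE as an input, and it gives no H\"older bounds for the discrete curves.
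\end{remark}

\begin{remark}
Several ideas in Section~\ref{curves} have precedents besides \cite{GRS12}. Known properties of the limiting
curve are used to improve the topology of convergence in \cite{LSW04,SS09,SS12}. Tran and Yuan \cite{TY20}
compare two Loewner traces by mapping out the past along a grid of times. Projections away from the boundary
are used in \cite{Kar18} to transfer convergence to rough domains.
\end{remark}

\end{document}
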